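\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of Wang's pinching theorems]
      {A short proof of Wang's holomorphic sectional curvature pinching theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Wang recently showed that a smooth rational curve of negative normal degree
limits the local pinching of positive holomorphic sectional curvature, and that
the only compact K\"ahler surfaces with local pinching at least $1/9$ are
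$\CP^2$, $\CP^1\times\CP^1$ and $\FF_1$. We give simpler proofs of both
theorems. The first follows, in a stronger form and with no optimization, by
integrating one linear inequality over the curve. The borderline case of the
second follows from the fact that a nonnegative quartic is determined up to
scale by two real zeros.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Throughout, $(M^n,g)$ is a K\"ahler manifold, $n\ge2$, whose holomorphic
sectional curvature $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ is positive. The
continuous functions $H_{\min}$ and $H_{\max}$ on $M$ record the extreme values
of $H$ at each point. The local pinching constant of a nonempty set
$A\subset M$ is
\[
\lambda_A(g):=\inf_A\frac{H_{\min}}{H_{\max}}.
\]
Our conventions are $|v|^2=\sum g_{i\bar j}v^i\bar v^j$ and
$\omega_g=\sqrt{-1}\sum g_{i\bar j}\,dz^i\wedge d\bar z^j$, with $R$ normalized
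so that the Ricci form is $-\sqrt{-1}\,\partial\bar\partial\log\det(g_{i\bar j})$
and represents $2\pi c_1(M)$.

Berger \cite{Berger} estimated the other curvatures of a pinched metric by
averaging $H$ over combinations of two vectors; see also \cite[Lemma~2.5]{YZ}.
From his estimate, Yang and Zheng \cite[Proposition~2.6]{YZ} derived the list of
compact manifolds with $\lambda_M(g)\ge1/2$. Examples below this threshold come
from Hitchin's metrics \cite{Hitchin} on the Hirzebruch surfaces $\FF_d$,
$d\ge1$. Alvarez, Chaturvedi and Heier \cite[Theorem~1.1]{ACH} found among them
a K\"ahler metric with $\inf H/\sup H=(2d+1)^{-2}$. The case $d=1$ led Yang and
Zheng to conjecture that $\CP^2$ and $\CP^1\times\CP^1$ are the only compact
surfaces on which $\lambda_M(g)$ can exceed $1/9$. Wang \cite{Wang} proved this
and also settled the case of equality. The purpose of this note is to simplify
those proofs.

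\subsection{Main results}
Consider a smooth rational curve $C\subset M$ with normal bundle $N_{C/M}$,
second fundamental form $\Pi$, area form $\omega_C=\omega_g|_C$ and local unit
tangent field $e$ of type $(1,0)$. Following \cite{Wang}, put
\[
d:=-\deg N_{C/M},\qquad S:=\int_C|\Pi(e,e)|^2\,\omega_C,
\]
and, when $d>0$,
\[
\mu:=\frac{2\pi d+S}{(n-1)(4\pi+S)},\qquad
\Phi(\mu):=
\begin{cases}
\frac12-\mu,&0<\mu\le\frac14,\\[2pt]
(1+4\mu)^{-2},&\mu\ge\frac14.
\end{cases}
\]
In the first theorem, \eqref{bound} is \cite[Theorem~1.1]{Wang}, and
\eqref{integral-bound} is the stronger statement that our proof gives.

\begin{theorem}\label{main1}
If $(M^n,g)$ is K\"ahler with $H>0$, then every smooth rational curve
$C\subset M$ with $d>0$ satisfies
\begin{equation}\label{integral-bound}
\int_C H_{\min}\,\omega_C\le\Phi(\mu)\int_C H_{\max}\,\omega_C.
\end{equation}
In particular,
\begin{equation}\label{bound}
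\lambda_M(g)\le\lambda_C(g)\le\Phi(\mu)
\le\Phi\left(\frac{\min\{d/2,1\}}{n-1}\right).
\end{equation}
\end{theorem}

The second theorem is the classification \cite[Theorem~1.2]{Wang}.

\begin{theorem}[Wang]\label{main2}
Up to biholomorphism, a compact connected K\"ahler surface $(M^2,g)$ with $H>0$
is
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
\item $\CP^2$ or $\CP^1\times\CP^1$, when $\lambda_M(g)>1/9$;
\item $\CP^2$, $\CP^1\times\CP^1$ or $\FF_1$, when $\lambda_M(g)\ge1/9$.
\end{enumerate}
\end{theorem}

Write $\Lambda_{\FF_d}$ for the supremum of $\lambda_{\FF_d}(g)$ over K\"ahler
metrics with $H>0$. Applying \eqref{bound} to the negative section of $\FF_d$,
and using the metrics of \cite{ACH} for the lower bounds, one recovers the
remaining main result of \cite{Wang}.

\begin{corollary}[Wang]
$\Lambda_{\FF_1}=1/9$, $\Lambda_{\FF_2}=1/25$, and $\Lambda_{\FF_d}\le1/25$ for
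$d\ge3$.
\end{corollary}

We keep three ideas from \cite{Wang}: combining Berger's averaging with the
integrated Gauss equation, reducing to del Pezzo surfaces, and ruling out two
$(-1)$-curves that cross. The simplification is the removal of the two
computations that make up most of that proof.

First, the estimate in \cite{Wang} selects a point of $C$ and a normal vector,
minimizes a quadratic, and then maximizes the resulting rational function of a
curvature ratio. We leave the averaged inequality linear in the curvature and
integrate it. A single substitution then produces both branches of $\Phi$.

Second, at $\lambda_M(g)=1/9$ the argument in \cite{Wang} shows that
$(-1)$-curves are totally geodesic, determines curvature components along them
from the equality case of the maximization, diagonalizes the Ricci tensor by a
first variation, and compares Ricci eigenvalues at a crossing. We replace these
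four steps by one observation about double roots, the second part of
Lemma~\ref{circle}. It shows that the normal line of a $(-1)$-curve is the
\emph{only} line on which $H$ attains $H_{\max}$, so two such curves cannot
cross.

\section{The pinching bound along a rational curve}

Both theorems rest on the following pointwise lemma. The inequality is Berger's
average, used in an equivalent form in \cite{Wang}; we add its equality case.

\begin{lemma}\label{circle}
For orthonormal $e,\nu\in T^{1,0}_pM$ and $t>0$, we have at $p$
\begin{equation}\label{average}
(1+t)^2H_{\min}\le H(\nu)+4t\,R(e,\bar e,\nu,\bar\nu)+t^2H(e).
\end{equation}
If equality holds, then for all $a,b\in\mathbb C$ with $|a|^2+|b|^2=1$,
\begin{equation}\label{equality}
H(a\nu+be)=H_{\min}+\bigl(H(\nu)-H_{\min}\bigr)\bigl(|a|^2-|b|^2/t\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\mathbb C$ and $v=\nu+ze$, let
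\[
Q(z):=R(v,\bar v,v,\bar v)-H_{\min}|v|^4\ge0.
\]
This is a linear combination of the monomials $z^j\bar z^k$ with
$0\le j,k\le2$. Only those with $j=k$ contribute to the mean of $Q$ over the
circle $|z|^2=t$. By the K\"ahler symmetries, that mean is the right side of
\eqref{average} minus the left side, so \eqref{average} holds.

In the case of equality, $Q$ vanishes on the whole circle. For $|\zeta|=1$, the
real polynomial $x\mapsto Q(x\zeta)$ then vanishes at $x=\pm\sqrt t$, and both
roots are multiple because $Q\ge0$. Its degree is at most four, so it equals
$Q(0)(1-x^2/t)^2$. Hence $Q(z)=(H(\nu)-H_{\min})(1-|z|^2/t)^2$ for all $z$.
Setting $z=b/a$ and multiplying by $|a|^4$ gives \eqref{equality}; the case
$a=0$ follows by continuity.
\end{proof}

We also need two standard identities on a smooth rational curve $C$:
\begin{equation}\label{identities}
\int_C H(e)\,\omega_C=4\pi+S,\qquad
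\int_C\Ric(e,\bar e)\,\omega_C=2\pi(2-d).
\end{equation}
The first is the Gauss--Bonnet formula, since $C$ has curvature
$H(e)-|\Pi(e,e)|^2$ by the Gauss equation. The second says that
$c_1(M)\cdot C=\deg TC+\deg N_{C/M}$.

\begin{proof}[Proof of Theorem~\ref{main1}]
At each point of $C$, average \eqref{average} as $\nu$ runs through a unitary
basis of $e^\perp$. Since $H(\nu)\le H_{\max}$, this gives
\[
(1+t)^2H_{\min}\le H_{\max}
+\frac{4t}{n-1}\bigl(\Ric(e,\bar e)-H(e)\bigr)+t^2H(e).
\]
Integrating with $t$ constant, and using \eqref{identities} and the definition
of $\mu$, we get
\[
(1+t)^2\int_CH_{\min}\,\omega_C
\le\int_CH_{\max}\,\omega_C+t(t-4\mu)\int_CH(e)\,\omega_C.
\]
Take $t=\max\{1,4\mu\}$. Then $t(t-4\mu)\ge0$, so $H(e)$ may be replaced by
$H_{\max}$, and
\[
\frac{1+t(t-4\mu)}{(1+t)^2}=\Phi(\mu).
\]
This proves \eqref{integral-bound}. Now \eqref{bound} follows, because
$\lambda_C(g)H_{\max}\le H_{\min}$ on $C$, the function $\Phi$ is decreasing,
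and $2\pi d+S\ge\min\{d/2,1\}(4\pi+S)$.
\end{proof}

\section{Classification of \texorpdfstring{$1/9$}{1/9}-pinched surfaces}

As in \cite{Wang}, we use the classical list of del Pezzo surfaces
\cite[Chapter~IV, \S24]{Manin}, \cite[Section~2]{MP}. Together with Kodaira's
embedding theorem, it says that a compact connected K\"ahler surface with
$\Ric>0$ is either $\CP^1\times\CP^1$ or the blow-up of $\CP^2$ at $k$ distinct
points, no three collinear, where $0\le k\le8$. The case $k=1$ is $\FF_1$. By a
$(-1)$-curve we mean a smooth rational curve with $d=1$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Assume $\lambda_M(g)\ge1/9$. For a unitary basis $e,\nu$ at any point,
$R(e,\bar e,\nu,\bar\nu)=\Ric(e,\bar e)-H(e)$. The pinching hypothesis and
\eqref{average} with $t=2$ therefore give
\begin{equation}\label{chain}
0\le 9H_{\min}-H(\nu)\le 8\Ric(e,\bar e)-4H(e).
\end{equation}
In particular $\Ric>0$, so $M$ is on the list above.

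Let $C$ be a $(-1)$-curve, with unit tangent $e$ and unit normal $\nu$. By
\eqref{identities}, the right side of \eqref{chain} has integral
$16\pi-4(4\pi+S)=-4S\le0$ over $C$. Hence both inequalities in \eqref{chain}
are equalities at every point of $C$. The first equality,
$H(\nu)=9H_{\min}$, forces $\lambda_M(g)=1/9$. Since $M$ has a $(-1)$-curve
whenever $k\ge1$, we obtain (i).

The second equality lets us apply \eqref{equality} with $t=2$. Along $C$ it
reads
\begin{equation}\label{profile}
H(a\nu+be)=H_{\min}\Bigl(1+8\bigl(|a|^2-\tfrac12|b|^2\bigr)^2\Bigr),
\qquad |a|^2+|b|^2=1.
\end{equation}
The number $|a|^2-\frac12|b|^2$ lies in $[-\frac12,1]$ and equals $1$ only for
$b=0$. Thus at each point of $C$ the normal line is the unique complex line
maximizing $H$. Two $(-1)$-curves through a point must therefore have the same
normal line there, and hence the same tangent line. If $k\ge2$, however, the
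line joining two of the blown-up points lifts to a $(-1)$-curve that crosses
their exceptional curves transversally. So $k\le1$, which is (ii).
\end{proof}

\begin{remark}
The discussion of $C$ does not use compactness of $M$. It also gives $S=0$,
$R(e,\bar e,\nu,\bar\nu)=-\frac12H(e)$ and $H(\nu)=H_{\max}=3H(e)$. These facts,
from \cite[Corollary~2.2]{Wang}, are here by-products and are not needed for
the classification. Since $H$ determines $R$, formula \eqref{profile} in fact
gives the whole curvature tensor along $C$ up to the factor $H_{\min}$. It agrees
with the curvature of the optimal Hitchin metric along the negative section of
$\FF_1$, computed in \cite[Sections~3 and~4]{ACH}, where the maximum is
likewise found in the normal direction.
\end{remark}

\medskip
\noindent\textbf{Declaration on the use of AI.}
This note, including its proofs, was written by an AI system.

\end{document}
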